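\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathcal U}
\newcommand{\calR}{\mathcal R}
\newcommand{\pe}{\mathtt p}
\newcommand{\post}{\pi_f}
\newcommand{\lap}{\gamma_f}
\newcommand{\map}{\widehat\theta}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

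\title{The Laplace approximation on arbitrary events: sharp bounds up to the concentration threshold, with application to Bayesian inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katsevich and Spokoiny bounded the total variation error of the Laplace approximation (LA) by $\tau_3\pe$, where $\pe$ is an effective dimension and $\tau_3\sim n^{-1/2}$ measures the third derivative of the log posterior. This gives no relative accuracy for rare events, and no information once $\pe\gg\sqrt n$. Under the same local hypotheses, and after restricting both measures to the local set, we prove that every event of LA probability $\Phi(t)$ has posterior probability $\Phi(t+O(\tau_3(\pe+t^2)))$. The bound remains informative for all $\pe\ll n$, and its leading constant is optimal. We then prove a converse for each individual posterior. When the Hessian varies little, the worst error at level $t$ equals the standard deviation of the log density ratio, up to a dimension-free remainder. In a generalized linear inverse problem we compute this error asymptotically, including the constant.
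\end{abstract}

\noindent\textbf{AMS 2020 Subject Classification:} 62F15, 62E17

\smallskip
\noindent\textbf{Keywords:} Laplace approximation, effective dimension, rare events, stochastic localization

\section{Introduction}

The Laplace approximation (LA) replaces a posterior by a Gaussian centered at its mode. In large inverse problems it is often the only affordable way to assign probabilities to statements about the unknown. It is therefore important to know how wrong these probabilities can be.

Let $\post\propto e^{-f}$ be a posterior on $\R^p$ with mode $\map$. Write $\D_G^2=\nabla^2f(\map)$, so that the LA is $\lap=\mathcal N(\map,\D_G^{-2})$. Unifying and strengthening \cite{bp,katsBVM,spok23}, Katsevich and Spokoiny \cite[Theorem 2.5]{KS} proved that
\begin{equation}\label{eq:KS}
\TV(\post|_\U,\lap|_\U)\lesssim\tau_3(\U,\D)\,\pe(\D).
\end{equation}
Here $\U$ is a neighborhood of $\map$ carrying most of the mass of both measures, and $\D$ is a matrix chosen by the user. The factor $\pe(\D)$ is an effective dimension. The factor $\tau_3$ is a $\D$-weighted bound on $\nabla^3f$, and is typically of order $n^{-1/2}$ for sample size $n$.

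The bound \eqref{eq:KS} leaves two questions open. It does not give even the order of magnitude of a probability smaller than $\pe/\sqrt n$. It is also vacuous for $\sqrt n\ll\pe\ll n$, although the posterior still concentrates there. A better total variation (TV) bound cannot settle either question, since the rate $p/\sqrt n$ is attained \cite{katskew}.

We answer both by comparing probabilities on the scale of normal quantiles. Put $z_\mu(A)=\Phi^{-1}(\mu(A))$. Under the hypotheses of \eqref{eq:KS}, we show that \emph{every} event $A$ satisfies
\begin{equation}\label{eq:intro1}
|z_{\post|_\U}(A)-t|\lesssim\tau_3(\U,\D)\big(\pe(\D)+t^2\big),\qquad t=z_{\lap|_\U}(A).
\end{equation}
We also identify the true size of the error. Let $\delta(t)$ be the largest value of $z_{\post}(A)-t$ over all events of LA probability $\Phi(t)$. Provided the mass outside $\U$ is negligible,
\begin{equation}\label{eq:intro2}
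|\delta(t)-\sigma|\lesssim\omega\,(1+|t|+\sigma).
\end{equation}
Here $\sigma^2$ is the variance of $\log(\post/\lap)$ under $\lap|_\U$, and $\omega$ is the relative variation of the Hessian near the mode. Typically $\omega\sim\sqrt{\pe/n}$, while $\sigma$ can be as large as $\pe/\sqrt n$. Thus, event by event, the posterior and the LA are related like $\mathcal N(\sigma,1)$ and $\mathcal N(0,1)$, even when $\sigma\to\infty$.

Our contributions are as follows.
\begin{enumerate}
\item We strengthen \eqref{eq:KS} to \eqref{eq:intro1}, with a leading constant that is optimal for every choice of $\D$ of large effective dimension.
\item We prove the two-sided estimate \eqref{eq:intro2}, which involves neither the dimension nor a third derivative.
\item We find the exact asymptotics of $\delta$ in the inverse problem of \cite{KS}, on both sides of the threshold at which the LA fails in TV.
\end{enumerate}

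\subsection{Application to an inverse problem}

In the model of \cite{KS}, one observes $n$ samples from an exponential family whose natural parameters are values of $\calR q^*$. The operator $\calR$ has singular values of order $k^{-\beta}$, and the prior has standard deviations $k^{-\gamma}$. Put $\alpha=2\beta+2\gamma$. For large $p$, the optimized bound of \cite{KS} tends to zero when $\alpha>2+\sqrt2$.

We show that the error is at most of order $n^{1/\alpha-1/2}$ for all $\alpha>3/2$. For the Volterra operator and related operators we compute the constant. At the threshold $\alpha=2$, with Poisson data and a Brownian motion prior on the log intensity, we obtain $\delta(t)\to\sqrt{11}/12$, whatever the true intensity. In the limit, a $95\%$ credible set of the LA can have posterior probability as low as $91.4\%$, and no lower.

\subsection{Related work}

The work \cite{katskew} gives a leading order expansion of the TV error for $p^2\ll n$. Corrected, non-Gaussian approximations are analyzed in \cite{PK}, in terms of effective dimension, and in \cite{KK}, which reaches the concentration threshold by using derivatives of high order. Our subject is the uncorrected LA. Dehaene \cite{dehaene} proposed $\sigma^2/2$ as a computable approximation to $\KL(\lap\|\post)$. Theorem~\ref{thm:global} justifies this proposal with a dimension-free relative error.

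The quantile scale is that of Gaussian differential privacy \cite{DRS}. In that literature, Gopi, Lee and Liu \cite{GLL} proved an upper bound for strongly log-concave measures whose log density ratio is Lipschitz. This is the closest antecedent of \eqref{eq:intro1}; see Section~\ref{sec:compare}. We know of no earlier converse of the form \eqref{eq:intro2}.

Our proofs use Eldan's stochastic localization \cite{eldan} and the representation of entropy as the energy of a drift \cite{lehec}. The device of comparing a martingale to one with deterministic coefficients appears in \cite{EMZ}.

\subsection*{Organization}
Section~\ref{sec:main} contains the general results and the main proofs. Section~\ref{sec:inv} treats the inverse problem. The remaining proofs are in the Appendix.

\subsection*{Notation}
$\Phi$ and $\varphi$ are the standard normal distribution function and density. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for the $L^q$ norm. The measure $\mu|_\U$ is $\mu$ conditioned on $\U$, and
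\[
k(\mu,\nu)=\sqrt{2\KL(\mu\|\nu)}.
\]
In Section~\ref{sec:main} and Appendix~\ref{app:gen}, $c$ and $C$ are positive absolute constants that may change from line to line.

\section{Main results in the general setting}\label{sec:main}

We fix the setting in Section~\ref{sec:setup}. The upper bound is in Section~\ref{sec:upper} and the two-sided estimates are in Section~\ref{sec:exact}. We compare with prior work in Section~\ref{sec:compare} and give proofs in Section~\ref{sec:proofs}.

\subsection{Set-up}\label{sec:setup}

Assume that $f\in C^2(\R^p)$ has a unique global minimizer $\map$, and that $\D_G\succ0$. We describe all sets and measures in the coordinates $x=\D_G(\theta-\map)$. Then
\[
\lap=\mathcal N(0,I_p),\qquad \post\propto e^{-r}\lap,\qquad r(x):=f(\theta)-f(\map)-|x|^2/2 .
\]
Throughout, $\U$ is a closed convex set containing $0$, with nonempty interior. Define
\[
\omega(\U)=\sup_{x\in\U}\|\nabla^2r(x)\|,\qquad \sigma(\U)^2=\Var_{\lap|_\U}(r).
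\]
The quantity $\sigma(\U)$ can be estimated by sampling from the LA, without knowing the normalizing constant of the posterior.

As in \cite{KS}, we scale each matrix $\D\succ0$ so that $S=\D\D_G^{-1}$ has norm one. We set $\pe(\D)=\Tr(S^\top S)\ge1$ and $\U(\D,\rho)=\{x:|Sx|\le\rho\}$. The constant $\tau_3(\U,\D)$ of \cite{KS} is the least $\tau$ such that
\[
|\langle\nabla^2r(x)u,v\rangle|\le\tau\,|Sx|\,|Su|\,|Sv|\qquad\text{for all }x\in\U,\ u,v\in\R^p .
\]
Integrating along the segment from $0$ to $x$ gives
\begin{equation}\label{eq:grad}
|\nabla r(x)|\le\tfrac12\tau_3(\U,\D)\,|Sx|^2,\qquad x\in\U .
\end{equation}

\begin{definition}[Error profile]
For equivalent nonatomic probability measures $\mu,\nu$, let
\[
\delta_{\mu,\nu}(t)=\sup\{z_\mu(A)-t:\ \nu(A)=\Phi(t)\},\qquad t\in\R .
\]
We write $\delta=\delta_{\post,\lap}$.
\end{definition}

By the Neyman--Pearson lemma, the supremum is attained at a superlevel set of $d\mu/d\nu$, with ties split. The profile is nonnegative, and $t+\delta_{\mu,\nu}(t)$ is nondecreasing. Passing to complements, we see that the best possible bounds for an event with $\nu(A)=\Phi(t)$ are
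\[
\Phi\big(t-\delta_{\mu,\nu}(-t)\big)\le\mu(A)\le\Phi\big(t+\delta_{\mu,\nu}(t)\big).
\]
In particular,
\begin{equation}\label{eq:TVprofile}
\TV(\mu,\nu)=\sup_t\big[\Phi(t+\delta_{\mu,\nu}(t))-\Phi(t)\big].
\end{equation}

\subsection{Accuracy of the LA on every event}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Suppose $\lap(\U)\ge1/2$ and $\nabla^2f\succeq\lambda\D_G^2$ on $\U$ for some $\lambda>0$. Then for every $\D$, every $t\in\R$ and every Borel set $A$ with $\lap|_\U(A)=\Phi(t)$,
\begin{equation}\label{eq:upper}
|z_{\post|_\U}(A)-t|\le\frac{\tau_3(\U,\D)}{2\sqrt\lambda}\Big(\sqrt{\pe(\D)}+C(1+|t|)\Big)^2 .
\end{equation}
\end{theorem}

The hypothesis $\lambda(\U,\D)>0$ of \cite[Theorem 2.5]{KS} implies our Hessian bound with $\lambda=\lambda(\U,\D)$. Convexity of $\U$ is not stated there, but it is used in the proof. We recover the TV bound as follows.

\begin{corollary}\label{cor:TV}
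Under the same assumptions, with $\tau_3=\tau_3(\U,\D)$ and $\pe=\pe(\D)$,
\[
\TV(\post,\lap)\le\frac{\tau_3\,(\pe+C\sqrt{\pe})}{\sqrt{8\pi\lambda}}+\post(\U^c)+\lap(\U^c).
\]
\end{corollary}

To see what is gained, take $\tau_3\asymp n^{-1/2}$, $\lambda\asymp1$, and an event with $\lap|_\U(A)=e^{-L}\le1/2$. Since $(\log\Phi)'(x)\le1+|x|$, Theorem~\ref{thm:upper} gives
\[
\Big|\log\frac{\post|_\U(A)}{\lap|_\U(A)}\Big|\lesssim\Delta\sqrt L+\Delta^2,\qquad\Delta=\frac{\pe+L}{\sqrt n}.
\]
So the \emph{ratio} of the two probabilities tends to one if $L\ll\min(n/\pe^2,n^{1/3})$. The ratio of their \emph{logarithms} tends to one if $\pe^2/n\ll L\ll n$, and this range is nonempty for all $\pe\ll n$. Nothing is assumed about the shape of $A$.

The leading term of \eqref{eq:upper} cannot be improved, whatever the spectrum of $S$.

\begin{proposition}\label{prop:opt}
Take any sequence of triples $(\D_G,\D,\tau)$ with $\tau>0$, $\pe(\D)\to\infty$ and $\tau^2\pe(\D)\to0$. There are convex functions $f$, with Hessian $\D_G^2$ at the mode, such that $\omega(\R^p)\to0$, $\tau_3(\R^p,\D)\le(1+o(1))\tau$, and
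\[
\delta(t)=(1+o(1))\,\tau\,\pe(\D)/2\qquad\text{for every fixed }t.
\]
\end{proposition}

\begin{remark}
The term $\tau_3t^2$ is needed as well. Take $p=1$, $r=-\tau x^3/6$ on $\U=\{|x|\le1/(2\tau)\}$, and $A=\{x>-t\}$. We have $\int_Ax^3\varphi=(t^2+2)\varphi(t)$, so the two quantiles differ by $\tau(t^2+2)/6+o(\tau)$ as $\tau\to0$.
\end{remark}

\subsection{The error profile of a given posterior}\label{sec:exact}

For a particular posterior, the error may be far below the worst case. We first determine it when the Hessian is controlled everywhere. Let $\pi_u\propto e^{-ur}\lap$, so that $\pi_0=\lap$ and $\pi_1=\post$.

\begin{theorem}\label{thm:global}
Suppose $\nabla r$ is $\omega$-Lipschitz on $\R^p$ with $\omega\le c$, and let $\sigma=\sigma(\R^p)$. For all $t\in\R$ and $u\in[0,1]$,
\begin{equation}\label{eq:curve}
\big|\delta(t)-k(\pi_u,\lap)-k(\pi_u,\post)\big|\le C\omega\big(1+|t+k(\pi_u,\lap)|\big).
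\end{equation}
Moreover, $\sigma/(1+\omega)\le k(\lap,\post)\le\sigma/(1-\omega)$. Consequently,
\begin{equation}\label{eq:exact}
|\delta(t)-\sigma|\le C\omega\,(1+|t|+\sigma).
\end{equation}
\end{theorem}

There is no restriction on the size of $\sigma$. The case $u=0$ of \eqref{eq:curve} gives $\delta=k(\lap,\post)+O(\omega)$ at moderate LA probabilities. The case $u=1$ gives $\delta=k(\post,\lap)+O(\omega)$ at moderate posterior probabilities. As $u$ varies, $-k(\pi_u,\lap)$ passes through every level in between. So the whole of this part of the profile is determined to absolute accuracy $O(\omega)$, even when the two measures are nearly singular.

\begin{remark}
The growth of the remainder in $|t|$ is unavoidable. If $p=1$ and $r''(x)=\omega$ for $|x|\ge1$, half-lines give $\delta(t)\ge(\sqrt{1+\omega}-1-o(1))\,t$ as $t\to\infty$.
\end{remark}

We now assume control only near the mode. Outside $3\U$, the function $f$ is arbitrary in part (i).

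\begin{theorem}\label{thm:local}
Let $\U=-\U$, $\omega(3\U)\le\omega\le c$, and $\sigma=\sigma(\U)$.
\begin{enumerate}
\item[(i)] The estimate \eqref{eq:exact} holds for every $t$ such that $\lap(\U^c)+\post(\U^c)\le\omega^2e^{-C(1+t^2)}$.
\item[(ii)] If $f$ is convex and $\lap(\U^c)\le\omega^2$, then $\post(\U^c)\le e^{C(1+\sigma^2)}\lap(\U^c)^{1/2}$.
\end{enumerate}
\end{theorem}

By (ii), only a Gaussian tail has to be checked when the posterior is log-concave. For ellipsoids this gives the following.

\begin{corollary}\label{cor:ell}
Let $f$ be convex and $\pe=\pe(\D)$. Suppose $t\in\R$, $\tau\in(0,1)$ and $\rho$ satisfy
\[
\tau_3(\U(\D,3\rho),\D)\le\tau,\qquad \sqrt{\pe}+C\big(1+|t|+\tau\pe+\sqrt{\log(1/\tau)}\big)\le\rho\le c/\tau .
\]
Then $\sigma=\sigma(\U(\D,\rho))$ is at most $2\tau\pe$, and $|\delta(t)-\sigma|\le C\tau\rho\,(1+|t|+\sigma)$.
\end{corollary}

If $\tau\asymp n^{-1/2}$ and $t^2+\log n\lesssim\pe\ll n$, we may take $\rho\asymp\sqrt{\pe}$. This gives \eqref{eq:intro2} with $\omega\asymp\sqrt{\pe/n}$.

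\subsection{Comparison to prior work}\label{sec:compare}

The local term in \cite[Theorem 2.5]{KS} is $\tau_3(\pe+1)/(4\sqrt{\lambda\lap(\U)})$. Corollary~\ref{cor:TV} recovers it up to an absolute constant, and lowers $1/4$ to $1/\sqrt{8\pi}$ for large $\pe$. For small $\pe$, the explicit constant of \cite{KS} may be better than ours. The main gains lie elsewhere: rare events, the range $\sqrt n\lesssim\pe\ll n$, and the matching lower bound.

\paragraph{Proof comparison.}
The works \cite{bp,katsBVM,KS} bound TV by the $L^2$ norm of the gradient of the log density ratio, using the Pinsker and log-Sobolev inequalities. We replace that step with the following inequality.

\begin{lemma}\label{lem:sob}
Let $\mu\propto e^{-V_1}$ and $\nu\propto e^{-V_0}$ be probability densities on $\U$ with sub-Gaussian tails. Assume that $V_0,V_1\in C^1$ and that $V_1$ is $\lambda$-strongly convex. If $\nu(A)=\Phi(t)$ and $q=4+2t^2$, then for every $a\ge0$,
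\[
|z_\mu(A)-t|\le\lambda^{-1/2}\Big(a+6\,\big\|(|\nabla(V_1-V_0)|-a)_+\big\|_{L^q(\nu)}\Big).
\]
\end{lemma}

Taking for $a$ the Lipschitz constant of $V_1-V_0$ gives the theorem of \cite{GLL}, in which both potentials are strongly convex. Together with \eqref{eq:grad}, that theorem already yields the bound $\tau_3\rho^2/(2\sqrt\lambda)$ on the ellipsoid $\U(\D,\rho)$. Lemma~\ref{lem:sob} replaces the supremum by a moment, so the size of $\U$ plays no role. Its proof also produces the extremal events, which is how we obtain the converse.

\subsection{Proof of the main bounds}\label{sec:proofs}

We use standard properties of a $\kappa$-strongly log-concave measure $\mu$ on a convex set; see \cite{BGL}. Its covariance is at most $\kappa^{-1}I$. Every $1$-Lipschitz $F$ satisfies $\|F-\E F\|_q\le C\sqrt{q/\kappa}$ for $q\ge2$. Finally, the Talagrand and log-Sobolev inequalities state that
\begin{equation}\label{eq:T2}
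\mathcal W_2(\nu,\mu)\le\kappa^{-1/2}k(\nu,\mu)\le\kappa^{-1}\|\nabla\log(d\nu/d\mu)\|_{L^2(\nu)},
\end{equation}
where $\mathcal W_2$ is the Wasserstein distance.

Let $\mu,\nu$ be equivalent densities with sub-Gaussian tails. Under a measure $P$, let $X\sim\nu$, let $B$ be an independent Brownian motion in $\R^p$, and put $Y_s=sX+B_s$ for $s\ge0$. We work in the augmented filtration $(\mathcal F_s)$ of $Y$. Expectations and $L^q$ norms refer to $P$. Define the probability measures
\[
\nu_s(dx)\propto e^{\langle Y_s,x\rangle-s|x|^2/2}\nu(dx),\qquad \mu_s(dx)\propto e^{\langle Y_s,x\rangle-s|x|^2/2}\mu(dx).
\]
Denote their normalizing constants by $Z^\nu_s,Z^\mu_s$ and their means by $m^\nu_s,m^\mu_s$. Put
\[
w_s=m_s^\mu-m_s^\nu,\qquad v_s=|w_s| .
\]
By Bayes' formula, $\nu_s$ is the law of $X$ given $\mathcal F_s$. Hence the innovation process $\widetilde B_s=Y_s-\int_0^sm^\nu$ is a Brownian motion.

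It\^o's formula gives $dZ_s^\nu=Z^\nu_s\langle m^\nu_s,dY_s\rangle$, and likewise for $\mu$. Therefore $L_s=Z^\mu_s/Z^\nu_s$ satisfies
\[
d\log L_s=\langle w_s,d\widetilde B_s\rangle-\tfrac12v_s^2\,ds=v_s\,dW_s-\tfrac12v_s^2\,ds .
\]
Here $W=\int\langle w/|w|,d\widetilde B\rangle$ is a scalar Brownian motion; when $w=0$ we read $w/|w|$ as a fixed unit vector.

We have $L_s=\E[\frac{d\mu}{d\nu}(X)\mid\mathcal F_s]$ and $X=\lim Y_s/s$. Thus $L_\infty=\frac{d\mu}{d\nu}(X)>0$, and so $\int_0^\infty v^2<\infty$ almost surely. Let $Q=L_\infty P$; under $Q$ we have $X\sim\mu$. Since $L_\infty$ is a function of $X$, the Neyman--Pearson lemma gives $\delta_{Q,P}=\delta_{\mu,\nu}$.

For a process $e$, write $\tn e_q=(\int_0^\infty\|e_s\|_q^2\,ds)^{1/2}$. Taking the expectation of $-\log L_\infty$ shows that
\begin{equation}\label{eq:KLenergy}
k(\nu,\mu)=\tn v_2\qquad\text{whenever }\tn v_2<\infty .
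\end{equation}
The key lemma says that if $v$ is nearly deterministic, then the profile is nearly constant.

\begin{lemma}\label{lem:drift}
Let $a_s\ge0$ be deterministic with $\tn a_2<\infty$, and let $q=4+2t^2$.
\begin{enumerate}
\item[(i)] If $\nu(A)=\Phi(t)$, then $|z_\mu(A)-t|\le\tn a_2+6\,\tn{(v-a)_+}_q$.
\item[(ii)] $\delta_{\mu,\nu}(t)\ge\tn a_2-6\,\tn{v-a}_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Time integrals are over $(0,\infty)$ unless indicated. For a progressively measurable $g$ such that $\int g^2$ is bounded by a constant, define
\[
Q_g=\exp\Big(\int(v-g)\,dW-\tfrac12\int(v-g)^2\Big)P,\qquad W^g_s=W_s-\int_0^s(v-g).
\]
Then $Q_0=Q$, and
\[
\frac{dQ_{g'}}{dQ_g}=\exp\Big(\int(g-g')\,dW^g-\tfrac12\int(g-g')^2\Big).
\]
By the theorems of Girsanov and Novikov, starting from $Q_0$, each $Q_g$ is a probability measure equivalent to $P$, and $W^g$ is a $Q_g$-Brownian motion.

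\emph{Step 1: drifts of bounded energy.} Suppose $\int(g-g')^2\le b^2$ almost surely, for a constant $b$. We claim that
\begin{equation}\label{eq:comp}
|z_{Q_{g'}}(A)-z_{Q_g}(A)|\le b\qquad\text{whenever }0<P(A)<1 .
\end{equation}
This is a continuous-time form of the adaptive composition theorem of \cite{ST}. To prove it, adjoin an independent standard normal variable $N$, and set
\[
\xi=\int(g-g')\,dW^g+\Big(b^2-\int(g-g')^2\Big)^{1/2}N .
\]
Under $Q_g$, the variable $e^{u\xi}$ has mean $e^{u^2b^2/2}$ for every $u$. Hence $\xi\sim\mathcal N(0,b^2)$. Integrating out $N$ gives $Q_{g'}(A)=\int_Ae^{\xi-b^2/2}dQ_g$. For given $Q_g(A)$, this integral is extremal on the sets $\{\xi>y\}$ and $\{\xi<y\}$, where the quantiles differ by exactly $b$. This proves \eqref{eq:comp}.

\emph{Step 2: the remaining drift.} Fix $g$, and put $e=v-g$ and $b=3\tn e_q$. We claim that
\begin{equation}\label{eq:resid}
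P(A)=\Phi(t)\quad\Longrightarrow\quad|z_{Q_g}(A)-t|\le2b .
\end{equation}
We may assume $0<b<\infty$. Let $J=(\int e^2)^{1/2}$. By Minkowski's inequality, $\|J\|_q\le b/3$. Let $T=\inf\{s:\int_0^se^2>b^2\}$ and $g'=g+e\mathbf 1_{[0,T]}$. Then \eqref{eq:comp} applies to $g$ and $g'$.

The density of $Q_{g'}$ with respect to $P$ is $\exp(\int_T^\infty e\,dW-\frac12\int_T^\infty e^2)$. It equals one on $\{J\le b\}$, so
\[
\TV(P,Q_{g'})\le P(J>b)\le3^{-q}.
\]
Pinsker's inequality also gives
\[
\TV(P,Q_{g'})^2\le\tfrac12\KL(P\|Q_{g'})=\tfrac14\E(J^2-b^2)_+\le b^2\,\E(J/b)^q\le b^23^{-q}.
\]
Since $3^{-q/2}\le\varphi(|t|+1)$, we obtain $\TV(P,Q_{g'})\le\min(b,1)\,\varphi(|t|+1)$. Therefore $|z_{Q_{g'}}(A)-t|\le b$, and \eqref{eq:resid} follows.

\emph{Step 3: conclusion.} For (i), take $g=\min(v,a)$. Apply \eqref{eq:resid}, and then \eqref{eq:comp} with $g'=0$.

For (ii), take $g=a$; we may assume $\tn a_2>0$. The variable $\xi=\int a\,dW^a$ is Gaussian under $Q_a$, so it has no atoms under $P$. Choose $A=\{\xi>y\}$ with $P(A)=\Phi(t)$. The equality case of Step 1 gives $z_Q(A)=z_{Q_a}(A)+\tn a_2$. Now apply \eqref{eq:resid}.
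\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sob}]
The measure $\mu_s$ is $(\lambda+s)$-strongly log-concave, and $\nabla\log(d\nu_s/d\mu_s)=\nabla(V_1-V_0)$. Let $H=(|\nabla(V_1-V_0)(X)|-a)_+$. By \eqref{eq:T2},
\begin{equation}\label{eq:speed}
v_s\le\mathcal W_2(\nu_s,\mu_s)\le\frac{a+\E[H^2\mid\mathcal F_s]^{1/2}}{\lambda+s}.
\end{equation}
Take $a_s=a/(\lambda+s)$. Jensen's inequality gives $\|(v_s-a_s)_+\|_q\le\|H\|_q/(\lambda+s)$. Since $\int_0^\infty(\lambda+s)^{-2}ds=1/\lambda$, the result follows from Lemma~\ref{lem:drift}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\pe=\pe(\D)$. The Laurent--Massart inequality \cite{LM} implies
\begin{equation}\label{eq:LM}
\lap\big(|Sx|^2>\pe+2\sqrt{\pe y}+2y\big)\le e^{-y},\qquad y\ge0 .
\end{equation}
As $\lap(\U)\ge1/2$, the $L^q(\lap|_\U)$ norm of $(|Sx|^2-\pe)_+$ is therefore at most $C(\sqrt{\pe q}+q)$. Apply Lemma~\ref{lem:sob} with $\mu=\post|_\U$, $\nu=\lap|_\U$ and $a=\tau_3\pe/2$. By \eqref{eq:grad}, the resulting bound is at most
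\[
\frac{\tau_3}{2\sqrt\lambda}\big(\pe+C\sqrt{\pe q}+Cq\big),\qquad q=4+2t^2 .
\]
This implies \eqref{eq:upper}.
\end{proof}

For the converse we need two more lemmas. The first shows that $v_s$ concentrates.

\begin{lemma}\label{lem:pair}
Let $\mu\propto e^{-r_1}\lap$ and $\nu\propto e^{-r_0}\lap$, where $\nabla r_0$ and $\nabla r_1$ are $\omega$-Lipschitz on $\R^p$ and $\omega\le1/2$. Then
\[
|\delta_{\mu,\nu}(t)-k(\nu,\mu)|\le C\omega(1+|t|)\qquad\text{for all }t\in\R.
\]
\end{lemma}

\begin{proof}
The Jacobian of $m^\mu_s$, as a function of $Y_s$, is the covariance matrix of $\mu_s$. The potential of $\mu_s$ has Hessian between $(1+s-\omega)I$ and $(1+s+\omega)I$. So this covariance is at most $(1+s-\omega)^{-1}I$, and by the Cram\'er--Rao inequality it is at least $(1+s+\omega)^{-1}I$. The same holds for $\nu_s$. Hence $v_s$ is a Lipschitz function of $Y_s$, with constant
\[
\frac1{1+s-\omega}-\frac1{1+s+\omega}\le\frac{3\omega}{(1+s)^2}.
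\]
In turn, $Y_s$ is a $\sqrt2(1+s)$-Lipschitz function of $(X/\sqrt2,B_s/\sqrt s)$, whose law is $1$-strongly log-concave. With $a_s=\E v_s$, we get $\|v_s-a_s\|_q\le C\sqrt q\,\omega/(1+s)$. Thus $\tn{v-a}_q\le C\sqrt q\,\omega$.

By \eqref{eq:speed}, $\tn v_2<\infty$. So \eqref{eq:KLenergy} gives $|k(\nu,\mu)-\tn a_2|\le\tn{v-a}_2\le C\omega$. Now apply both parts of Lemma~\ref{lem:drift}.
\end{proof}

\begin{lemma}\label{lem:var}
Let $\nabla r$ be $\omega$-Lipschitz with $\omega\le1/2$. Let $\mu\propto e^{-r}\lap$ and $\sigma^2=\Var_{\lap}(r)$. Then $|k(\lap,\mu)-\sigma|\le\omega\,k(\lap,\mu)$. Consequently,
\begin{equation}\label{eq:mgf}
\log\E_{\lap}e^{-u(r-\E_{\lap}r)}\le2u^2\sigma^2\qquad\text{whenever }|u|\omega\le1/2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\nu=\lap$, so that $\nu_s=\mathcal N(Y_s/(1+s),I/(1+s))$. Integration by parts gives the first formula below, and the second defines $\bar w_s$:
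\[
w_s=-\frac1{1+s}\int\nabla r\,d\mu_s,\qquad \bar w_s=-\frac1{1+s}\int\nabla r\,d\nu_s .
\]
The martingale $\int r\,d\nu_s$ converges to $r(X)$ in $L^2$, and by It\^o's formula its differential is $-\langle\bar w_s,d\widetilde B_s\rangle$. Hence $\sigma=\tn{\bar w}_2$. By \eqref{eq:T2},
\[
|w_s-\bar w_s|^2\le\frac{\omega^2\,\mathcal W_2(\nu_s,\mu_s)^2}{(1+s)^2}\le\frac{2\omega^2\,k(\nu_s,\mu_s)^2}{(1+s)^3}.
\]
The chain rule for relative entropy gives $\E\,k(\nu_s,\mu_s)^2\le k(\nu,\mu)^2$. Thus $\tn{w-\bar w}_2\le\omega\,k(\nu,\mu)$, and \eqref{eq:KLenergy} proves the first claim.

The left side of \eqref{eq:mgf} equals $\KL(\lap\|\pi_u)$. So \eqref{eq:mgf} follows by applying the first claim to $ur$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $A$ be a sublevel set of $r$, with ties split so that $\lap(A)=\Phi(t)$. Then $\post(A)=\Phi(t+\delta(t))$. Put $z=z_{\pi_u}(A)$. Among all sets of the same $\pi_u$-measure, $A$ has the least $\lap$-measure and the greatest $\post$-measure. Lemma~\ref{lem:pair} with $\nu=\pi_u$ therefore gives
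\[
|t-z+k(\pi_u,\lap)|\le C\omega(1+|z|),\qquad|t+\delta(t)-z-k(\pi_u,\post)|\le C\omega(1+|z|).
\]
For $\omega\le c$, the first inequality implies $1+|z|\le2(1+|t+k(\pi_u,\lap)|)$. Subtracting the two estimates proves \eqref{eq:curve}. Lemma~\ref{lem:var} gives the second assertion, and \eqref{eq:exact} follows on taking $u=0$.
\end{proof}

\section{Application to a generalized linear inverse problem}\label{sec:inv}

Section~\ref{sec:invsetup} recalls the model, and Section~\ref{sec:invres} gives the results. The proofs are in Appendix~\ref{app:inv}. Constants may now depend on the model, but not on $n$, $p$ or $t$.

\subsection{Set-up}\label{sec:invsetup}

Let $\calR\phi_k=\sqrt{\lambda_k}\psi_k$, where $(\phi_k)$ and $(\psi_k)$ are orthonormal in $L^2[0,1]$ and $\lambda_k\asymp k^{-2\beta}$. Put $s^*=\calR q^*$. The observations $Y_1,\dots,Y_n$ are independent, and $Y_j$ has density $e^{sy-h(s)}$ with $s=s^*(j/n)$, relative to a fixed base measure. The function $h$ is smooth on $\R$, and $h''>0$.

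Let $R$ be the $n\times p$ matrix with entries $\sqrt{\lambda_k}\psi_k(j/n)$ and rows $R_j^\top$. The prior is $\mathcal N(0,G^{-2})$ with $G^2=\diag(k^{2\gamma})$ and $\gamma\ge0$. Thus
\[
f(\theta)=\sum_{j=1}^n\big[h(R_j^\top\theta)-Y_jR_j^\top\theta\big]+\tfrac12|G\theta|^2 .
\]
We write
\[
\alpha=2\beta+2\gamma>1,\qquad m=n^{1/\alpha},\qquad\bar m=\min(m,p),\qquad\hat s_j=R_j^\top\map .
\]

\begin{assumption}\label{as:lev}
$\max_jR_j^\top(R^\top R+G^2)^{-1}R_j\lesssim\bar m/n$.
\end{assumption}

\begin{assumption}\label{as:map}
$\max_j|\hat s_j|\lesssim1$.
\end{assumption}

Both hold under the hypotheses of \cite[Corollary 3.8]{KS}. The second follows from Assumption 3.6 of that work. For the first, the $\psi_k$ are uniformly bounded there, and $R^\top R+G^2\asymp\diag(nk^{-2\beta}+k^{2\gamma})$ by \cite[Lemma 3.10]{KS}. So the maximum is $\lesssim\sum_{k\le p}(n+k^\alpha)^{-1}\lesssim\bar m/n$.

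\subsection{Sharp error asymptotics and comparison to prior work}\label{sec:invres}

Let $K=R\D_G^{-2}R^\top$ and $b_j=h'''(\hat s_j)$. Define
\begin{equation}\label{eq:s3}
\sigma_3^2=\frac16\sum_{i,j}b_ib_jK_{ij}^3+\frac14\sum_{i,j}b_ib_jK_{ii}K_{ij}K_{jj}.
\end{equation}

\begin{theorem}\label{thm:inv}
Suppose Assumptions~\ref{as:lev} and~\ref{as:map} hold, and $n\ge3$. Let $L=\log n+t^2+\bar m^2/n$. If $L\bar m/n$ is sufficiently small, then
\[
\sigma_3\lesssim\bar m/\sqrt n,\qquad|\delta(t)-\sigma_3|\lesssim L\sqrt{\bar m/n}.
\]
\end{theorem}

We evaluate $\sigma_3$ for the family
\begin{equation}\label{eq:sine}
\phi_k(x)=\sqrt2\cos\big((k-\tfrac12)\pi x\big),\quad\psi_k(x)=\sqrt2\sin\big((k-\tfrac12)\pi x\big),\quad\lambda_k=\big((k-\tfrac12)\pi\big)^{-2\beta}.
\end{equation}
The case $\beta=1$ is the Volterra operator $\calR q(x)=\int_0^xq$. Define
\[
F(y)=\frac1\pi\int_0^\infty\frac{\cos(\zeta y)}{1+\zeta^\alpha}\,d\zeta,\qquad
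\Sigma^2=\pi^{4\gamma/\alpha}\Big(\frac{F(0)^2}4+\frac16\int_\R F^3\Big)\int_0^1\frac{h'''(s^*(x))^2}{h''(s^*(x))^{3-2/\alpha}}\,dx .
\]
The factor in parentheses is positive, because $F$ has a positive Fourier transform. So $\Sigma>0$ unless $h'''(s^*)\equiv0$.

\begin{theorem}\label{thm:const}
Let $\calR$ be given by \eqref{eq:sine}, with $\alpha>3/2$ and $p/m\to\infty$. Suppose that $s^*$ is continuous, that Assumption~\ref{as:map} holds, and that $n^{-1}\sum_j(\hat s_j-s^*(j/n))^2\to0$. Then for any $T_n=o(m^{1/4})$,
\[
\sup_{|t|\le T_n}\Big|\frac{\sqrt n}m\,\delta(t)-\Sigma\Big|\to0 .
\]
If $\beta=1$ and $q^*\in L^2[0,1]$, this holds in probability for every $\gamma\ge0$, with no assumption on $\map$.
\end{theorem}

When $\Sigma>0$ there are three regimes. For the TV statements we use \eqref{eq:TVprofile}, in which the levels $|t|>\log n$ are negligible by monotonicity.

\begin{itemize}
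\item If $\alpha>2$, then $\TV(\post,\lap)\sim\Sigma m/\sqrt{2\pi n}$. For large $p$, the bound of \cite[Corollary 3.8]{KS} exceeds this by a factor of order $n^{1/(2\alpha-2)}$.
\item If $\alpha=2$, then $\delta(t)\to\Sigma$. Here $F(y)=e^{-|y|}/2$, so the factor in parentheses is $\frac1{16}+\frac1{72}=\frac{11}{144}$. For Poisson data, $h(s)=e^s$. With $\beta=1$ and $\gamma=0$ we get $\Sigma=\sqrt{11}/12$ for every $q^*$.
\item If $3/2<\alpha<2$, then $\TV(\post,\lap)\to1$. The least LA probability of an event of posterior probability $1/2$ is $\exp\big(-(\Sigma^2/2+o(1))\,n^{2/\alpha-1}\big)$.
\end{itemize}

We do not treat $1<\alpha\le3/2$. In that range, Theorem~\ref{thm:local}(ii) is too weak to verify the tail condition in part (i).

\appendix

\section{Remaining proofs for the general setting}\label{app:gen}

\begin{proof}[Proof of Corollary~\ref{cor:TV}]
By Theorem~\ref{thm:upper}, the profile of the restricted measures is at most $a+\epsilon(1+t^2)$, where $a=\tau_3\pe/(2\sqrt\lambda)$ and $\epsilon=C\tau_3\sqrt{\pe/\lambda}$. We may assume $a\le\sqrt{2\pi}$ and $\epsilon\le1$. For $t^2\le1/\epsilon$, the bracket in \eqref{eq:TVprofile} is at most
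\[
\frac a{\sqrt{2\pi}}+\epsilon(1+t^2)\sup_{|y-t|\le5}\varphi(y)\le\frac a{\sqrt{2\pi}}+C\epsilon .
\]
For all other $t$, monotonicity bounds it by $\Phi(5-\epsilon^{-1/2})\le C\epsilon$. Conclude by the triangle inequality, since $\TV(\mu,\mu|_\U)=\mu(\U^c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Rotate so that $S^\top S$ is diagonal with first entry $1$. Let $y=(S^\top S)^{1/2}x=(y_1,y')$, so that $y_1=x_1$ and $|y|=|Sx|$. Consider the cubic
\[
H(y)=(3y_1|y'|^2-y_1^3)/6 .
\]
Its Hessian has eigenvalues $\pm|y|$ and $y_1$, and hence has norm $|y|$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Let $M\to\infty$ so slowly that $M\tau\sqrt{\pe}\to0$ and $M/\sqrt{\pe}\to0$. Set
\[
r(x)=\tau H(y)\,\chi\Big(\frac{\log(|y|/(2\sqrt{\pe}))}{\log M}\Big).
\]
The Hessian of $r$ in $y$ has norm at most $\tau|y|(1+C/\log M)$, and it vanishes for $|y|>2M\sqrt{\pe}$. Thus $\tau_3(\R^p,\D)\le(1+o(1))\tau$. Also $\omega(\R^p)\le CM\tau\sqrt{\pe}$, which is both $o(1)$ and $o(\tau\pe)$.

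By Cauchy--Schwarz, Gaussian integration by parts and \eqref{eq:LM},
\[
\sigma\ge\E_{\lap}[x_1r]=\E_{\lap}\partial_1r\ge\frac\tau2(\pe-2)-C\tau\,\E_{\lap}\big[|y|^2;|y|>2\sqrt{\pe}\big]=(1-o(1))\frac{\tau\pe}2 .
\]
The lower bound on $\delta(t)$ now follows from \eqref{eq:exact}. The upper bound follows from Theorem~\ref{thm:upper} with $\U=\R^p$ and $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume $\omega>0$.

\emph{Step 1: extension.} We use the theorem of Wells \cite{wells}; see also \cite{ALM}. Suppose that, for all $x,y$ in a set,
\[
r(y)\le r(x)+\tfrac12\langle\nabla r(x)+\nabla r(y),y-x\rangle+\tfrac M4|x-y|^2-\tfrac1{4M}|\nabla r(x)-\nabla r(y)|^2 .
\]
Then $r$ extends from this set to a function on $\R^p$ with $M$-Lipschitz gradient.

On the convex set $3\U$, the trapezoid rule for $r(y)-r(x)$ has error at most $\omega|x-y|^2/4$, and $|\nabla r(x)-\nabla r(y)|\le\omega|x-y|$. So the condition holds with $M=2\omega$. Let $\tilde r$ be the extension and $\tilde\pi\propto e^{-\tilde r}\lap$. Put $\tilde\delta=\delta_{\tilde\pi,\lap}$ and $\tilde\sigma^2=\Var_{\lap}(\tilde r)$. The proof of Theorem~\ref{thm:global} uses only the Lipschitz bound on the gradient, so it applies to $\tilde r$.

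\emph{Step 2: variances.} Let $g=\tilde r-\E_{\lap}\tilde r$. Taking $u=\pm(\tilde\sigma+4\omega)^{-1}$ in \eqref{eq:mgf} gives $\|g\|_{L^4(\lap)}\le C(\tilde\sigma+\omega)$. We have
\[
\sigma^2=\frac{\tilde\sigma^2-\E_{\lap}[g^2;\U^c]}{\lap(\U)}-\Big(\frac{\E_{\lap}[g;\U^c]}{\lap(\U)}\Big)^2 .
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:varU}
|\sigma^2-\tilde\sigma^2|\le C\lap(\U^c)^{1/2}\|g\|_{L^4(\lap)}^2 .
\end{equation}
In both parts of the theorem $\lap(\U^c)\le\omega^2$, so the right side is at most $C\omega(\tilde\sigma+\omega)^2$. Treating the cases $\tilde\sigma\ge\omega$ and $\tilde\sigma<\omega$ separately gives $|\sigma-\tilde\sigma|\le C\omega(1+\tilde\sigma)$. In particular, $1+\tilde\sigma\le2(1+\sigma)$.

\emph{Step 3: tails.} Every log-concave probability measure $\mu$ satisfies $\mu((3\U)^c)\le\mu(\U^c)^2$ for symmetric convex $\U$. This is the dilation inequality of Lov\'asz--Simonovits and Gu\'edon \cite{LS,guedon}. Equivalently, $\mu(\U^c)\le\mu(3\U\setminus\U)/\mu(\U)$.

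This ratio is unchanged if $\mu$ is replaced by a probability measure $\mu'$ proportional to it on $3\U$. Hence $\mu(\U^c)\le\min\{1,\mu'(\U^c)/\mu'(\U)\}\le2\mu'(\U^c)$. We conclude that
\[
\tilde\pi(\U^c)\le2\post(\U^c)\ \text{ always},\qquad\post(\U^c)\le2\tilde\pi(\U^c)\ \text{ if $f$ is convex}.
\]
Since $\E_{\lap}e^{-g}\ge1$, Cauchy--Schwarz and \eqref{eq:mgf} with $u=2$ give $\tilde\pi(\U^c)\le e^{4\tilde\sigma^2}\lap(\U^c)^{1/2}$. This proves (ii).

\emph{Step 4: profiles.} Let $\eta=\omega^2e^{-C(1+t^2)}$ be the bound assumed in (i), with $C$ large. On $\U$ we have $\post=\vartheta\tilde\pi$ for a constant $\vartheta$, and $|\log\vartheta|\le4\eta$ by Step 3. Define $t_\pm$ by $\Phi(-t_\pm)=\Phi(-t)\mp\eta$. Then $|t_\pm-t|\le\omega$.

The number $\Phi(-t-\delta(t))$ is the least value of $\post(A)$ over sets with $\lap(A)=\Phi(-t)$. We claim that
\[
\vartheta\,\Phi\big(-t_+-\tilde\delta(t_+)\big)\le\Phi\big(-t-\delta(t)\big)\le\vartheta\,\Phi\big(-t_--\tilde\delta(t_-)\big).
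\]
For the left inequality, intersect $A$ with $\U$, which loses at most $\eta$ of its $\lap$-measure. For the right one, take a set of $\lap$-measure $\Phi(-t_-)$ with least $\tilde\pi$-measure. Intersect it with $\U$, and pass to a subset of $\lap$-measure $\Phi(-t)$.

We have $t_\pm+\tilde\delta(t_\pm)\ge-|t|-1$. On $y\ge-|t|-2$, the derivative of $\log\Phi(-y)$ is at most $-\varphi(|t|+2)$. So the factor $\vartheta$ moves each quantile by at most $\omega$, and
\[
\tilde\delta(t_-)-2\omega\le\delta(t)\le\tilde\delta(t_+)+2\omega .
\]
Theorem~\ref{thm:global} and Step 2 now give (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
Take $\U=\U(\D,\rho)$ and $\omega=3\tau\rho$. By \eqref{eq:LM}, $\lap(\U^c)\le e^{-(\rho-\sqrt{\pe})^2/2}\le1/2$. The Poincar\'e inequality for $\lap|_\U$ and \eqref{eq:grad} give
\[
\sigma^2\le\tfrac12\tau^2\,\E_{\lap}|Sx|^4\le\tfrac12\tau^2(\pe+1)^2\le2\tau^2\pe^2 .
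\]
Since $\omega\ge\tau$, the lower bound on $\rho$ and Theorem~\ref{thm:local}(ii) verify the hypothesis of Theorem~\ref{thm:local}(i).
\end{proof}

\section{Proofs for the inverse problem}\label{app:inv}

\subsection{Proof of Theorem~\ref{thm:inv}}

Put $a_j=\D_G^{-1}R_j$ and $\kappa=\bar m/n$, so that $K_{ij}=\langle a_i,a_j\rangle$. By the two assumptions, $\sum_ja_ja_j^\top\lesssim I$ and $|a_j|^2\lesssim\kappa$. We have $r(x)=\sum_jg_j(\langle a_j,x\rangle)$, where $g_j$ is the remainder in the second order Taylor expansion of $h$ at $\hat s_j$. Let $r_3(x)=\frac16\sum_jb_j\langle a_j,x\rangle^3$. Wick's formula gives $\Var_{\lap}(r_3)=\sigma_3^2$.

Take $\U=\{x:\max_j|\langle a_j,x\rangle|\le\epsilon\}$, where $\epsilon=M\sqrt{\kappa L}\le1$ and $M$ is a large constant. The following bounds hold with constants independent of $M$. First, $\omega(3\U)\le\omega:=C\epsilon$, and $\lap(\U^c)\le2ne^{-cM^2L}$. Second, since $|\sum_jy_ja_j|^2\lesssim\sum_jy_j^2$, on $\U$ we have
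\[
|\nabla r|^2\lesssim\sum_j\langle a_j,x\rangle^4,\qquad|\nabla(r-r_3)|^2\lesssim\sum_j\langle a_j,x\rangle^6 .
\]
The first of these bounds holds for $r_3$ on all of $\R^p$. The Poincar\'e inequality therefore gives
\[
\sigma(\U)+\sigma_3\lesssim\sqrt n\,\kappa\le\sqrt L,\qquad \Var_{\lap|_\U}(r-r_3)\lesssim n\kappa^3\le\kappa L .
\]

The function $f$ is convex, and $\omega^2\gtrsim1/n$. So for large $M$ and small $\kappa L$, both parts of Theorem~\ref{thm:local} apply. They give $|\delta(t)-\sigma(\U)|\lesssim L\sqrt\kappa$.

Finally, $\|r_3\|_{L^4(\lap)}\lesssim\sigma_3$ by hypercontractivity. Applying \eqref{eq:varU} to $r_3$ shows that its standard deviation under $\lap|_\U$ is $\sigma_3(1+O(\omega))$. Hence $|\sigma(\U)-\sigma_3|\lesssim L\sqrt\kappa$. \qed

\subsection{Proof of Theorem~\ref{thm:const}}

Let $\kappa=m/n$. Since $\alpha>3/2$, we have $L=o(\sqrt m)$ and $L\kappa\to0$, uniformly over $|t|\le T_n$. By Theorem~\ref{thm:inv}, it suffices to verify Assumption~\ref{as:lev} and to show that $\sigma_3^2/(n\kappa^2)\to\Sigma^2$.

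For a positive diagonal matrix $W$, put
\[
K[W]=R(R^\top WR+G^2)^{-1}R^\top=\Gamma(I+W\Gamma)^{-1},\qquad\Gamma=RG^{-2}R^\top .
\]
Then $K=K[\widehat W]$ with $\widehat W=\diag(h''(\hat s_j))$.

\emph{Step 1: constant weights.} Identify $\psi_k$ with the vector $(\psi_k(i/n))_{i\le n}$. The vectors $\psi_1,\dots,\psi_n$ form a discrete sine basis: they are orthogonal, with squared norm $n$, for the weights $(1,\dots,1,\frac12)$. On the grid, $\psi_{k+2n}=\psi_k$ and $\psi_{2n+1-k}=-\psi_k$. Hence
\[
\Gamma=\sum_{k\le n}c_k\psi_k\psi_k^\top,\qquad0\le c_k=\lambda_kk^{-2\gamma}\mathbf 1_{k\le p}+O(n^{-\alpha}).
\]
For $w>0$, let $W_w=w\diag(1,\dots,1,\frac12)$. Then
\begin{equation}\label{eq:K0}
K[W_w]=\frac1{nw}\sum_{k\le n}d_k\psi_k\psi_k^\top,\qquad d_k=\frac{nwc_k}{1+nwc_k}.
\end{equation}
The matrix $K[W]$ decreases in $W$. So, uniformly in $w>0$,
\begin{equation}\label{eq:lev}
K[wI]_{jj}\lesssim\sum_{k\ge1}\frac1{nw+k^\alpha}\lesssim(nw)^{1/\alpha-1}.
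\end{equation}
This verifies Assumption~\ref{as:lev}.

For weights in a fixed compact subset of $(0,\infty)$, we now have $\|K[W]\|\lesssim1$, $|K[W]_{ij}|\lesssim\kappa$ and $|K[W]e_j|^2\lesssim\kappa$. Put $E_j=|(W'-W)K[W']e_j|$. The identity $K[W]-K[W']=K[W](W'-W)K[W']$ gives $|(K[W]-K[W'])e_j|\lesssim E_j$, and
\begin{equation}\label{eq:pert}
|K[W]_{jj}-K[W']_{jj}|\lesssim\sqrt\kappa\,E_j,\qquad\sum_i\big|K[W]_{ij}^3-K[W']_{ij}^3\big|\lesssim\kappa^{3/2}E_j .
\end{equation}

\emph{Step 2: the local limit.} Fix $x\in(0,1)$. Put $j=\lceil nx\rceil$, $w=h''(s^*(x))$ and $N=(\pi^{2\gamma}nw)^{1/\alpha}$. Define
\[
F_n(y)=\frac{nw}N\,K[W_w]_{ij},\qquad i=j+\lfloor yn/N\rfloor ,
\]
with $F_n(y)=0$ if $i\notin\{1,\dots,n\}$. The functions $F_n$ are uniformly bounded. By \eqref{eq:K0},
\[
F_n(y)=\frac1N\sum_{k\le n}d_k\Big[\cos\frac{(k-\frac12)\pi(i-j)}n-\cos\frac{(k-\frac12)\pi(i+j)}n\Big].
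\]
Since $p/m\to\infty$, dominated convergence lets us replace $d_k$ by the decreasing sequence $(1+(\pi k/N)^\alpha)^{-1}$, with total error $o(N)$. The first cosine then gives a Riemann sum for $F(y)$. The second contributes $O(1/N)$ by summation by parts, because $(i+j)/n\to2x\in(0,2)$. Thus $F_n\to F$ pointwise.

The same argument, with orthogonality and Plancherel's identity, gives
\[
\int F_n^2=\frac1N\sum_{k\le n}d_k^2\,\psi_k(j/n)^2+o(1)\longrightarrow\frac1\pi\int_0^\infty\frac{d\zeta}{(1+\zeta^\alpha)^2}=\int F^2 .
\]
So $F_n\to F$ in $L^2(\R)$.

Let $W^*=\diag(h''(s^*(i/n)))$, $K^*=K[W^*]$ and $b^*_i=h'''(s^*(i/n))$. Apply \eqref{eq:pert} with $W=W^*$ and $W'=W_w$. Continuity of $s^*$ and the $L^2$ convergence give $E_j^2=o(\kappa)$. Therefore
\begin{equation}\label{eq:loc}
K^*_{jj}=\frac N{nw}\big(F(0)+o(1)\big),\qquad\sum_ib_i^*(K^*_{ij})^3=\frac{N^2}{n^2w^3}\Big(h'''(s^*(x))\int F^3+o(1)\Big).
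\end{equation}
The left sides are $O(\kappa)$ and $O(\kappa^2)$ uniformly in $j$. So we may sum over $j$ by dominated convergence in $x$.

\emph{Step 3: the two sums in \eqref{eq:s3}.} Apply \eqref{eq:pert} with $W=\widehat W$ and $W'=W^*$. By the consistency assumption,
\[
\sum_jE_j^2=\sum_i(\widehat W_{ii}-W^*_{ii})^2|K^*e_i|^2=o(n\kappa),\qquad\sum_j(b_j-b_j^*)^2=o(n).
\]
Replacing $(K,b)$ by $(K^*,b^*)$ thus changes the first sum by $o(n\kappa^2)$. It changes the vector $(b_jK_{jj})_j$ by $o(\sqrt n\,\kappa)$ in norm. Let
\[
\mathcal I=\pi^{4\gamma/\alpha}\int_0^1h'''(s^*)^2h''(s^*)^{2/\alpha-3}.
\]
By \eqref{eq:loc}, the first sum equals $n\kappa^2(\mathcal I\int F^3+o(1))$. The second equals $\kappa^2(g^\top Kg+o(n))$, where $g$ is the vector of grid values of the continuous function
\[
g=F(0)\,\pi^{2\gamma/\alpha}h'''(s^*)\,h''(s^*)^{1/\alpha-1}.
\]
To evaluate it, write
\[
g^\top Kg=\max_\theta\big[2g^\top R\theta-(R\theta)^\top\widehat WR\theta-|G\theta|^2\big].
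\]
This is at most $g^\top\widehat W^{-1}g=n(\int g^2/h''(s^*)+o(1))$. For the matching lower bound, test with a fixed, finitely supported $\theta$ such that $\sum_k\theta_k\sqrt{\lambda_k}\psi_k$ is close to $g/h''(s^*)$ in $L^2$. Since $\int g^2/h''(s^*)=F(0)^2\mathcal I$, we obtain $\sigma_3^2/(n\kappa^2)\to\Sigma^2$.

\emph{Step 4: the mode when $\beta=1$.} Now $s^*$ is continuous, $\alpha\ge2$ and $m\le n/m$. Let $\theta^\circ$ consist of the first $\lfloor m\rfloor$ coefficients of $q^*$, followed by zeros. Then $|G\theta^\circ|^2\lesssim m^{2\gamma}\le n/m$. By Cauchy--Schwarz, $\max_j|R_j^\top\theta^\circ-s^*(j/n)|^2\lesssim1/m$.

For $A\ge1$, put $H=R^\top R/A+G^2$. Constants in this step do not depend on $A$. By \eqref{eq:lev},
\[
\max_jR_j^\top H^{-1}R_j\lesssim A^{1-1/\alpha}\kappa .
\]
Write $\nabla f(\theta^\circ)=R^\top(d-\varepsilon)+G^2\theta^\circ$. Here $d_j=h'(R_j^\top\theta^\circ)-\E Y_j$ satisfies $|d|^2\lesssim n/m$, and the $\varepsilon_j=Y_j-\E Y_j$ are independent with bounded variances. Since $RH^{-1}R^\top\preceq AI$, the variable $\Xi=|H^{-1/2}\nabla f(\theta^\circ)|^2$ has $\E\,\Xi\lesssim An/m$. By Markov's inequality, for a small constant $c_0$, the event
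\[
\Xi\le c_0A^{1+1/\alpha}n/m
\]
has probability $1-O(A^{-1/\alpha})$. We work on this event.

For $s$ in a bounded set, convexity gives $h(s+y)-h(s)-h'(s)y\gtrsim\min(y^2,|y|)$. So whenever $\max_j|R_j^\top u|\le A$,
\[
f(\theta^\circ+u)-f(\theta^\circ)\ge\langle\nabla f(\theta^\circ),u\rangle+c\,u^\top Hu .
\]
If such a $u$ lies on the segment from $0$ to $\map-\theta^\circ$, the left side is nonpositive. Then $u^\top Hu\lesssim\Xi$, and so
\[
\max_j|R_j^\top u|^2\le CA^{1-1/\alpha}\kappa\,\Xi<A^2 .
\]
By continuity, the value $A$ is never reached on the segment. Hence $\max_j|R_j^\top(\map-\theta^\circ)|<A$, and $|R(\map-\theta^\circ)|^2\lesssim A\,\Xi=o(n)$.

The hypotheses on $\map$ therefore hold along any sequence of data sets in these events. Letting $A\to\infty$ gives convergence in probability. \qed

\begin{thebibliography}{99}\small

\bibitem{ALM} D.~Azagra, E.~Le Gruyer and C.~Mudarra. Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets in Hilbert and superreflexive spaces. arXiv:1706.02235.

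\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{dehaene} G.~Dehaene. A deterministic and computable Bernstein--von Mises theorem. arXiv:1904.02505.

\bibitem{DRS} J.~Dong, A.~Roth and W.~J.~Su. Gaussian differential privacy. \emph{J. R. Stat. Soc. B} 84, 2022.

\bibitem{eldan} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.

\bibitem{EMZ} R.~Eldan, D.~Mikulincer and A.~Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2020.

\bibitem{GLL} S.~Gopi, Y.~T.~Lee and D.~Liu. Private convex optimization via exponential mechanism. \emph{COLT}, 2022.

\bibitem{guedon} O.~Gu\'edon. Kahane--Khinchine type inequalities for negative exponent. \emph{Mathematika} 46, 1999.

\bibitem{bp} M.~J.~Kasprzak, R.~Giordano and T.~Broderick. How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. arXiv:2209.14992.

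\bibitem{katskew} Anya Katsevich. The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv:2306.07262.

\bibitem{katsBVM} Anya Katsevich. Improved dimension dependence in the Bernstein von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.

\bibitem{KK} Alexander Katsevich and Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

\bibitem{KS} Anya Katsevich and V.~Spokoiny. A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.

\bibitem{LM} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 2000.

\bibitem{lehec} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.

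\bibitem{LS} L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4, 1993.

\bibitem{PK} A.~Peiretti and M.~J.~Kasprzak. High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic refinement. arXiv:2612.12017.

\bibitem{ST} A.~Smith and A.~Thakurta. Fully adaptive composition for Gaussian differential privacy. Preprint, 2022.

\bibitem{spok23} V.~Spokoiny. Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace approximation. arXiv:2204.11038.

\bibitem{wells} J.~C.~Wells. Differentiable functions on Banach spaces with Lipschitz derivatives. \emph{J. Differential Geom.} 8, 1973.

\end{thebibliography}

\end{document}
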